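\documentclass[manuscript]{aastex}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Far Can a Variable $\Lambda$ Be Reconstructed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sil and Som used the equality redshift $z_{eq}$ and the transition redshift $z_t$ to test two prescribed laws for a variable $\Lambda$. We carry out such a test for all laws at once, and for any number of epochs. For a decaying $\Lambda$ we obtain necessary and sufficient conditions on $z_{eq}$, $z_t$ and the present deceleration parameter. When the Hubble rate and the distance are given at finitely many redshifts, a simple recursion yields the exact least number of times that the energy flow between vacuum and matter must reverse, together with a model that attains it. If no reversal is needed, two piecewise $\Lambda$CDM models enclose the distance--redshift curves of all models with the same direction of flow. No parametrization or smoothness prior is used.
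\end{abstract}

\section{Introduction}

The accelerated expansion of the Universe \citep{riess,perl} is most simply attributed to vacuum energy. If that energy changes with time it must be exchanged with matter, and many laws for the exchange have been suggested \citep{overduin,wands}. \citet{sil} proposed to judge such laws at two widely separated epochs: the redshift $z_{eq}$ of matter--radiation equality and the redshift $z_t$ at which deceleration ends. They rejected $\Lambda\propto\rho$ and accepted $\Lambda\propto\rho a^3$. Transition redshifts are also known for other particular laws \citep{alcaniz,carneiro}.

Baryon acoustic oscillations now supply both the Hubble rate and the distance at several intermediate epochs \citep{desi}, and attention has moved to the direction of the exchange. Using the binned method applied earlier by \citet{wang}, \citet{li} found a mean coupling that changes sign. Their reconstruction assumes a Gaussian smoothness prior. The Gaussian process medians of \citet{gonzalez} change sign too, but those authors find that the hyperparameters dominate the uncertainty and that zero coupling is allowed by most data sets. One would therefore like to know which features of $\Lambda(t)$ are forced by the measured quantities alone.

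Some tests avoid smoothing. The $Om$ and $Om3$ diagnostics detect departures from a constant $\Lambda$ \citep{sahni,zunckel,shafieloo}. Inequalities between acoustic scales test for acceleration \citep{sutherland,herold} and for the null energy condition of uncoupled dark energy \citep{lewis}. \citet{sapone} bound the mass that coupled dark matter must lose for a given expansion history. These are all necessary conditions. To our knowledge, no earlier test decides whether a finite set of measurements admits a monotonic $\Lambda$, counts the reversals that it requires, or finds the range of models that it leaves open. We solve these three problems.

In section 2 every variable $\Lambda$ model is reduced to one function. Section 3 gives the exact $(z_{eq},z_t)$ test for all decaying models. Section 4 contains the main result, the model with the fewest reversals for any number of epochs. Section 5 constructs the two extremal monotonic models.

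\section{Radiation, matter and vacuum in a single function}

We consider a flat expanding Robertson--Walker spacetime, in units $c=8\pi G/3=a_0=1$, and write $V=\Lambda/3$. The vacuum exchanges energy with a fluid of density $\rho$ and pressure $f\rho$, where $f(a)\geq0$ is a given continuous function. All separately conserved components are collected in a given continuous density $B(a)\geq0$. Then
\be
H^2=B+\rho+V,\qquad \dot\rho+\dot V+3H(1+f)\rho=0. \label{field}
\ee
Let
\be
x(a)=\exp\left[3\int_a^1(1+f)\,d\ln a\right],
\ee
which increases with redshift from $x=1$ today. Two cases are of particular interest. Case I is the unified fluid of \citet{sil},
\be
B=0,\qquad f=\frac{1}{3(1+a/a_{eq})},\qquad x=\frac{a^{-3}+a_{eq}a^{-4}}{1+a_{eq}}.
\ee
In case II radiation is conserved and the vacuum interacts with dust, so that $B=ra^{-4}$, $f=0$ and $x=a^{-3}$. Conserved baryons or neutrinos may be added to $B$ in sections 4 and 5.

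Regard $F=\rho+V=H^2-B$ as a function of $x$. The conservation law reads $dF=\rho\,dx/x$, and hence
\be
\rho=xF',\qquad V=F-xF',\qquad dV=-x\,dF'. \label{legendre}
\ee
We call a model \emph{admissible} if $F>0$, $\rho\geq0$ and $V\geq0$. Equivalently, $F$ is positive and non-decreasing, and $F/x$ is non-increasing. Conversely, every such function is locally Lipschitz and defines a solution of (\ref{field}).

A straight line $F$ is $\Lambda$CDM. A \emph{decaying} $\Lambda$, one that never increases with time, is a concave $F$. A \emph{growing} $\Lambda$ is a convex $F$. For smooth dust models this restates the known proportionality of the energy transfer to $1-j$, where $j$ is the jerk \citep[e.g.][]{gonzalez}. We allow $F$ to have corners. A corner is a sudden transfer of energy, across which $H$ is continuous.

A model has at most $k$ \emph{reversals} if the range of $x$ can be split into $k+1$ consecutive intervals on which the measure $dF'$ is alternately non-positive and non-negative. An interval may be a single point, carrying a sudden transfer. We number these intervals consecutively, starting from 0 or 1, so that even numbers mean decay. This gives a non-decreasing integer \emph{label} $n(x)$ with
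\be
(-1)^{n(x)}\,dF'\leq0. \label{label}
\ee

\section{Testing all decaying $\Lambda$ models}

We begin with case II, and suppose that $H_0$, $r>0$, $q_0<0$ and $z_{eq}$ are given. Equations (\ref{field}) and (\ref{legendre}) imply
\be
\frac{\ddot a}{a}=V-\frac{\rho}{2}-\frac{r}{a^4},\qquad
\frac{d\dot a^2}{dz}=\frac{2q\,\dot a^2}{1+z},\qquad
(1+q)\,\dot a^2=K(z,F'), \label{kin}
\ee
where
\be
K(z,s)=2r(1+z)^2+\tfrac32\,s\,(1+z).
\ee
Thus $q_0$ fixes the present slope $F'(1)=\alpha$, which we take to be positive. The condition $\rho=ra^{-4}$ at equality fixes the early slope,
\be
F'(x_{eq})=\beta\equiv r(1+z_{eq}). \label{beta}
\ee
We define $z_t$ as the largest redshift such that $q\leq0$ on $[0,z_t]$, and consider $z_t<z_{eq}$. Let $z_\Lambda$ be the transition redshift of the $\Lambda$CDM model with the same $H_0$, $r$ and $q_0$. Let $W=K(z_\Lambda,\alpha)$ be that model's value of $\dot a^2$ at $z_\Lambda$.

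For a decaying model, concavity gives $\beta\leq F'\leq\alpha$ up to $z_{eq}$. It therefore has no less vacuum energy, no more dust and no larger $H$ than the $\Lambda$CDM model. By the first of equations (\ref{kin}) it accelerates for $z<z_\Lambda$, so $z_t\geq z_\Lambda$. By the second, $\dot a^2$ does not increase on $[z_\Lambda,z_t]$, so $\dot a^2(z_t)\leq W$. By the third, $K(z,\beta)\leq K(z,F')\leq\dot a^2$ for $z<z_t$. Hence
\be
z_t\geq z_\Lambda,\qquad K\big(z_t,\,r(1+z_{eq})\big)\leq W. \label{two}
\ee

Conversely, suppose that (\ref{two}) holds. Follow the $\Lambda$CDM model up to $z_\Lambda$, and put $\dot a^2=W$ from $z_\Lambda$ to $z_t$. On this stretch $q=0$ and the slope solves $K(z,F')=W$. It decreases from $\alpha$, and by (\ref{two}) it does not fall below $\beta$. Beyond $z_t$ hold $V$ constant, which makes $q$ positive. At some redshift between $z_t$ and $z_{eq}$ lower the slope to $\beta$. The resulting $F$ is concave and admissible, and it has the required $z_t$ and $z_{eq}$. We conclude that \emph{a decaying $\Lambda$ with the given $H_0$, $r$, $q_0$, $z_t$ and $z_{eq}$ exists if and only if both inequalities (\ref{two}) hold.}

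Since $W<H_0^2$, every such model obeys
\be
\Omega_{r0}\,(1+z_{eq})(1+z_t)<\tfrac23, \label{universal}
\ee
where $\Omega_{r0}=r/H_0^2$. If we neglect terms of relative order $(1+z_t)/(1+z_{eq})$, the full conditions become
\be
\left(\frac{1-2q_0}{1+q_0}\right)^{1/3}\leq\;1+z_t\;\leq\;
\frac{2\left[(1+q_0)^2(1-2q_0)\right]^{1/3}}{3\,\Omega_{r0}\,(1+z_{eq})}.
\ee
For illustration take $\Omega_{r0}h^2=4.18\times10^{-5}$, $z_{eq}=3400$ and $h=0.674$ \citep{planck}, so that $\Omega_{r0}(1+z_{eq})\approx0.313$. Then (\ref{universal}) gives $z_t\lesssim1.13$ for any decay law. For $q_0=-0.5$ the allowed window is $0.59\lesssim z_t\lesssim0.69$, and the window closes at $q_0\approx-0.53$.

The same proof works in case I, with $K=s(1+z)[\frac32+2a_{eq}(1+z)]/(1+a_{eq})$. There, however, $z_{eq}$ is a parameter of $f$ and places no lower limit on $F'$. The condition $z_t\geq z_\Lambda$ alone is then necessary and sufficient. The model accepted by \citet{sil} has $V/\rho=a^3/2a_t^3$, with $a_t$ constant, and (\ref{field}) gives
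\be
\frac{d\ln V}{d\ln a}=-\frac{3f}{1+V/\rho},\qquad\mbox{so that}\qquad
0\leq\ln\frac{\Lambda(z)}{\Lambda(0)}\leq\frac{z}{1+z_{eq}}.
\ee
Its $\Lambda$ is constant to a part in a thousand for $z\leq1$. That model therefore lies at the $\Lambda$CDM edge of a much larger allowed family.

\section{A variable $\Lambda$ model with the fewest reversals}

We now allow any $B$ and $f$, and any behaviour of $\Lambda$. Suppose that $H$ and the comoving distance $D(z)=\int_0^z dz/H$ are given at redshifts $0=z_0<z_1<\dots<z_N$, which we call \emph{anchors}. The slope $\beta$ at an epoch $z_{eq}>z_N$ may also be prescribed, as in (\ref{beta}). Reversals are counted up to $z_{eq}$ if it is, and up to $z_N$ otherwise.

Consider one interval $[u,v]=[x_{i-1},x_i]$ between anchors. The data give the end values $F_u,F_v>0$ and the distance increment $\Delta=D(z_i)-D(z_{i-1})$. A model must satisfy $d[F]=\Delta$, where
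\be
d[F]=\int_{z_{i-1}}^{z_i}\frac{dz}{\sqrt{B+F}}.
\ee
We shall repeatedly use the fact that $F\leq G$ implies $d[F]\geq d[G]$, with equality only if $F=G$.

Let $C$ be the chord joining the two end points and let $\kappa$ be its slope. The lines through the end points are
\be
\ell_s(x)=F_u+s(x-u),\qquad m_\sigma(x)=F_v+\sigma(x-v).
\ee
For a sign $\eps=\pm$ and slopes with $\eps s\geq\eps\kappa\geq\eps\sigma$, put
\be
G_{s,\sigma}=\min(\ell_s,m_\sigma)\quad(\eps=+),\qquad
G_{s,\sigma}=\max(\ell_s,m_\sigma)\quad(\eps=-).
\ee
If either slope equals $\kappa$, this is the chord. Otherwise it consists of two $\Lambda$CDM eras joined by one sudden transfer. The distance $d[G_{s,\sigma}]$ is continuous in both slopes. It decreases strictly with $s$ when $\sigma\neq\kappa$, and increases strictly with $\sigma$ when $s\neq\kappa$.

The extreme admissible slopes correspond to $V=0$ or $\rho=0$. They are
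\be
s^+=F_u/u,\quad \sigma^+=0,\qquad s^-=0,\quad \sigma^-=F_v/v.
\ee
Every admissible model lies below $\ell_{s^+}$ and $m_{\sigma^+}$, and above $\ell_{s^-}$ and $m_{\sigma^-}$. No admissible model exists, therefore, unless
\be
0\leq\kappa\leq F_u/u,\qquad d[G_{s^+,\sigma^+}]\leq\Delta\leq d[G_{s^-,\sigma^-}] \label{compat}
\ee
on every interval, and $0\leq\beta\leq F(x_N)/x_N$ if $\beta$ is prescribed. We assume these elementary conditions from now on.

For an entry slope $s\in[0,F_u/u]$, we say that the interval \emph{accepts} $(\eps,s)$ if
\be
\eps s\geq\eps\kappa\qquad\mbox{and}\qquad
\eps\,d[G_{s,\sigma^\eps}]\leq\eps\Delta\leq\eps\,d[C]. \label{accept}
\ee
The \emph{exit slope} is then the unique $\sigma$ between $\kappa$ and $\sigma^\eps$ for which $d[G_{s,\sigma}]=\Delta$. If $s=\kappa$ we set $\sigma=\kappa$. In all cases $G=G_{s,\sigma}$ has slope $\sigma$ just to the left of $v$. By (\ref{compat}), the interval accepts $(+,s^+)$ when $\Delta\leq d[C]$, and it accepts $(-,s^-)$ when $\Delta\geq d[C]$.

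The model is built by the following rule. Choose $n_0=0$ or $1$, and let $s_0$ be $s^+$ or $s^-$ of the first interval, respectively. On the $i$th interval put $\eps=(-1)^{n_{i-1}}$ and proceed as follows.
\begin{itemize}
\item[(a)] If it accepts $(\eps,s_{i-1})$, set $n_i=n_{i-1}$.
\item[(b)] If it does not, but accepts $(-\eps,s^{-\eps})$, set $n_i=n_{i-1}+1$.
\item[(c)] Otherwise it accepts $(\eps,s^\eps)$. Set $n_i=n_{i-1}+2$.
\end{itemize}
In each case let $s_i$ be the exit slope of the accepted pair. At the end set $n_*=n_N+1$ if $\beta$ is prescribed and $(-1)^{n_N}(s_N-\beta)<0$. Otherwise set $n_*=n_N$.

Join the functions $G$ so obtained, and continue beyond $x_N$ with slope $\beta$ if it is prescribed. Each straight piece has non-negative slope and intercept, so the model is admissible. It reproduces all the data. Its corner inside the $i$th interval has the sign belonging to the label $n_i$. In cases (b) and (c) the slope also jumps at $u$, from $s_{i-1}$ to an extreme value, and this jump has the sign belonging to $n_i-1$. When $G$ is the chord the two jumps merge, and the net jump takes one of these labels, namely $n_i$ in case (a). The jump at $x_N$ takes the label $n_*$. The model thus has at most $n_*-n_0$ reversals.

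We now show that no model does better. Let $F$ be any admissible model that fits the data, with labels starting from $n_0$. We prove by induction on $i\geq1$ that
\be
n(x_i-)\geq n_i,\qquad\mbox{and equality implies}\quad
(-1)^{n_i}\left[F'(x_i-)-s_i\right]\leq0. \label{ind}
\ee
On the $i$th interval, the hypothesis and (\ref{label}) tell us two things. All labels on $(u,v)$ are at least $n_{i-1}$. Moreover, if the label $n_{i-1}$ occurs there, then $\eps F'(u+)\leq\eps s_{i-1}$. For $i=1$ both statements follow from the labelling and admissibility.

We treat $\eps=+$. The proof for $\eps=-$ follows on exchanging concave with convex and $+$ with $-$, and reversing all inequalities between functions, slopes and distances. Write $s=s_{i-1}$ and $\tau=F'(v-)$, and let $G$ be the function selected by the rule, with exit slope $\sigma=s_i$.

Suppose first that $n(v-)=n_{i-1}$. Then $F$ is concave on $[u,v]$ with initial slope at most $s$. Hence $s\geq\kappa\geq\tau\geq0$ and
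\be
C\leq F\leq G_{s,\tau}\leq G_{s,\sigma^+}. \label{squeeze}
\ee
The interval therefore accepts $(+,s)$, and we are in case (a). If $s=\kappa$, then $F=C$ and $\tau=\sigma$. If $s>\kappa$, then $d[G_{s,\tau}]\leq\Delta=d[G_{s,\sigma}]$ gives $\tau\leq\sigma$, with equality only for $F=G$. This proves (\ref{ind}) in case (a). It also shows that $n(v-)>n_{i-1}$ in cases (b) and (c).

In case (b) we need only consider $n(v-)=n_{i-1}+1$. Then $F$ is concave on $[u,\xi]$ and convex on $[\xi,v]$, for some $u\leq\xi<v$. Here $G=\max(\ell_{s^-},m_\sigma)$ with $\sigma\geq\kappa$, and we must show that $\tau\geq\sigma$. Suppose that $\tau<\sigma$. Convexity gives $F\geq m_\tau\geq m_\sigma$ on $[\xi,v]$. Since also $F(u)\geq m_\sigma(u)$, concavity gives $F\geq m_\sigma$ on $[u,\xi]$. Admissibility gives $F\geq\ell_{s^-}$. Thus $F\geq G$. The two distances are equal, so $F=G$, which contradicts $\tau<\sigma$.

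In case (c) we have $\Delta<d[C]$, and we may assume that $n(v-)\leq n_{i-1}+2$. Then $F$ is concave with slope at most $s$ on $[u,\xi]$, convex on $[\xi,\eta]$ and concave on $[\eta,v]$. These parts carry the labels $n_{i-1}$, $n_{i-1}+1$ and $n_{i-1}+2$, and some of them may be absent.

Put $t=\max(s,\kappa)$. If $F\leq\ell_t$ held throughout, we would have $d[G_{t,\sigma^+}]\leq\Delta<d[C]$. This would force $t=s>\kappa$, and the interval would accept $(+,s)$, contrary to case (c). So $F(y)>\ell_t(y)$ at some point $y$. Now $F\leq\ell_t$ on $[u,\xi]$ and at $v$. By convexity on $[\xi,\eta]$, we can therefore take $\eta\leq y<v$. In particular the third part is present, and $n(v-)=n_i$.

Here $G=\min(\ell_{s^+},m_\sigma)$ with $\sigma\leq\kappa$, and it remains to show that $\tau\leq\sigma$. Suppose that $\tau>\sigma$. Concavity gives $F\leq m_\tau\leq m_\sigma$ on $[\eta,v]$, so $\ell_t(y)<m_\sigma(y)$. Since $t\geq\sigma$, it follows that $\ell_t<m_\sigma$ on $[u,y]$. Hence $F\leq m_\sigma$ on $[u,\xi]$, and then by convexity on $[\xi,\eta]$ as well. Admissibility gives $F\leq\ell_{s^+}$. Thus $F\leq G$, and equality of the distances gives $F=G$. This contradiction completes the induction.

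Finally, suppose that $\beta$ is prescribed and that the label at $x_{eq}$ is still $n_N$. Then (\ref{label}) and (\ref{ind}) give $(-1)^{n_N}(s_N-\beta)\geq0$, so $n_*=n_N$. In every case, therefore, the last label of $F$ is at least $n_*$. We have proved that \emph{the least number of reversals among all admissible models that reproduce the data is exactly}
\be
k_{\min}=\min_{n_0=0,1}\,(n_*-n_0). \label{kmin}
\ee
\emph{A decaying $\Lambda$ fits the data if and only if the run with $n_0=0$ ends with $n_*=0$. A growing $\Lambda$ fits if and only if the run with $n_0=1$ ends with $n_*=1$.}

Each run requires the solution of one monotonic scalar equation per interval. The lower bound holds in particular for smooth models. The optimal model is itself a limit of smooth admissible models with no more reversals, obtained by rounding its corners, and the data of those models converge to the given data.

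No test that inspects a bounded number of anchors at a time, as $Om3$ does, can replace the recursion. To see this, take $N\geq3$ and leave $\beta$ free. Let $P$ be a concave polygon with $\rho,V>0$ that is straight on the first and last intervals and has one corner inside each of the others. With data taken from $P$, the run with $n_0=0$ reproduces $P$. Now increase the slope of the last segment slightly, and change the data at $z_N$ accordingly. The last interval then has $\kappa>s_{N-1}$, so no decaying model fits. No growing model fits either, because $\Delta<d[C]$ on the second interval.

If the change is small enough, however, a decaying model fits once any one of $z_1,\dots,z_N$ is deleted. For $z_N$ this model is $P$. For $z_{N-1}$, the inequalities (\ref{accept}) on the merged interval are strict for $P$, so they survive the change. For any other anchor, the merged interval either contains two corners of $P$, or contains one and is entered with $s^+>P'$. Then $P\neq G$, and by the remark after (\ref{squeeze}) the exit slope strictly exceeds that of $P$. For the same reason the excess persists up to $x_{N-1}$, and the last interval is accepted. \citet{cibulka} found a similar non-locality in three-monotone interpolation.

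\section{Two models that enclose all monotonic ones}

Suppose that the data admit a monotonic $\Lambda$, with $\eps=+$ for decay and $\eps=-$ for growth. Call the model built in section 4 the forward model $F^{\rightarrow}$.

A backward model $F^{\leftarrow}$ is built from the other end. On the last interval take $\sigma=\beta$, or $\sigma=\sigma^\eps$ if $\beta$ is free. Solve $d[G_{s,\sigma}]=\Delta$ for $s$ between $\kappa$ and $s^\eps$, taking $s=\kappa$ if $\sigma=\kappa$. Use this $s$ as the value of $\sigma$ on the preceding interval, and continue to $z=0$. Beyond $x_N$ use the slope $\beta$, if prescribed. Write $s_i^{\leftarrow}$ for the slope of $F^{\leftarrow}$ just to the right of $x_i$.

This construction always succeeds. Take $\eps=+$, the other sign being symmetric, and let $F$ be any decaying model that fits the data. On the last interval $F'(v-)\geq\sigma$. Whenever this inequality holds, concavity gives $\sigma\leq\kappa$ and $C\leq F\leq G_{F'(u+),\sigma}$. The required $s$ therefore exists and lies in $[\kappa,F'(u+)]$. Then $F'(u-)\geq s$, which is the same inequality for the preceding interval. The joined function is concave and admissible, and it fits the data.

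We next compare $F$ with the forward model on one interval. Up to the corner, $F^{\rightarrow}=\ell_s\geq F$. Beyond the corner, $F^{\rightarrow}-F=m_\sigma-F$ is convex and vanishes at $v$, so once it is non-positive it remains so. Thus $F^{\rightarrow}-F$ is first non-negative and then non-positive. The difference $D^{\rightarrow}-D$ therefore falls and then rises. It vanishes at both anchors, so it is nowhere positive.

For the backward model, $F^{\leftarrow}=m_\sigma\geq F$ beyond the corner. Before the corner, $F^{\leftarrow}-F=\ell_s-F$ is convex and vanishes at $u$. The signs now occur in the opposite order, and $D^{\leftarrow}-D$ is nowhere negative. Combining these facts with the slope inequalities already proved, we find that \emph{every monotonic model of sign $\eps$ that fits the data satisfies}
\be
\eps D^{\rightarrow}(z)\leq\eps D(z)\leq\eps D^{\leftarrow}(z)\qquad(0\leq z\leq z_N), \label{env}
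\ee
\be
\eps s_i^{\leftarrow}\leq\eps F'(x_i\pm)\leq\eps s_i\qquad(0<i<N). \label{slopes}
\ee
\emph{These bounds cannot be improved, since the two extremal models fit the data themselves.}

Equation (\ref{env}) is the exact band within which supernova distances must lie between the acoustic redshifts. Through (\ref{legendre}), equation (\ref{slopes}) gives sharp limits on $\rho$ and $\Lambda$, and hence on $q$, at the interior anchors. The reconstruction on $[0,z_N]$ is unique if and only if $F^{\rightarrow}=F^{\leftarrow}$ there.

The same pair bounds other observables. For a decreasing weight $w(z)$ and two anchors $z_j<z_k$,
\be
\int_{z_j}^{z_k}w\,dD=\big[wD\big]_{z_j}^{z_k}+\int_{z_j}^{z_k}(-w')\,D\,dz.
\ee
The first term is fixed by the data, so these integrals are ordered as in (\ref{env}). The choice $w=a$ gives the time elapsed between the anchors.

The choice $w=a^2$ gives the growth of structure, provided that the dust moves on geodesics and radiation can be neglected for $z\leq z_k$. In the comoving synchronous gauge the vacuum is then unperturbed, and the linear perturbations of density and expansion obey \citep{borges}
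\be
\dot{\delta\rho}+3H\delta\rho+\rho\,\theta=0,\qquad
\dot\theta+2H\theta+\tfrac32\,\delta\rho=0.
\ee
Put $\psi=-a^2\theta$ and use $\dot H=-\frac32\rho$. This gives $\ddot\psi+H\dot\psi+\dot H\psi=0$, so $A=\dot\psi+H\psi$ is constant, and
\be
(a\psi)_{z_j}=(a\psi)_{z_k}+A\int_{z_j}^{z_k}a^2\,dD.
\ee
The amplitude measured by redshift-space distortions is $-\theta/H=\psi/(a^2H)$. For given $\delta\rho$ and $\theta$ at $z_k$, its extreme values at every later anchor are therefore those of $F^{\rightarrow}$ and $F^{\leftarrow}$.

These constructions have relatives in approximation theory. Carrying a slope bound from one interval to the next recalls the staircase algorithm for convex splines \citep{burmeister}. The extremal pair is a nonlinear analogue of the Markov--Krein principal representations \citep{karlin,kopotun}. The proofs above do not use those results.

\section{Conclusion}

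Testing a variable $\Lambda$ at separated epochs does not require a choice of decay law. The inequalities (\ref{two}) are the complete test on $q_0$, $z_t$ and $z_{eq}$ for a decaying vacuum. Equation (\ref{kmin}) gives the exact number of reversals demanded by any finite set of paired Hubble rates and distances. When that number is zero, two explicit models bound distances, densities, elapsed times and growth.

These statements concern exact values in a flat Universe with $\rho\geq0$ and $\Lambda\geq0$. We have not fitted observations, and we make no claim on whether present data require a reversal. The results do reduce that question to a finite-dimensional one. Every admissible model can be replaced by a polygon with at most $2N$ corners, the same data and no more reversals. Any likelihood that depends only on those data thus has the same supremum over such polygons as over all models, for each allowed number of reversals. Unmeasured quantities, such as $H_0$ or the sound horizon, enter as finitely many free parameters. The minimum of $k_{\min}$ over a confidence region for the data is a lower confidence limit on the true number of reversals, in the manner of \citet{donoho}, and it needs no prior on the shape of $\Lambda(t)$.

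\end{document}
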